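\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumptions}{Assumptions}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathcal{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Cost}{\mathrm{Cost}}
\newcommand{\eps}{\varepsilon}

\title{Optimality of Delayed-Acceptance\\ Random Walk Metropolis Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimal-scaling theory finds the best member of a given family of MCMC algorithms. It does not say whether a different use of the same density evaluations would be far more efficient. We answer this question for the random walk Metropolis (RWM) and its delayed-acceptance version.

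Consider a $d$-dimensional posterior whose log-density has curvature at most one and whose Poincar\'e constant is at most $\kappa$. Suppose that an approximation is available at relative cost $\eta$, and that the gradient of its logarithmic error has norm at most $\beta\sqrt d$. We prove that the least worst-case cost at which \emph{any} algorithm can compute a posterior mean to within $\eps$ posterior standard deviations is $(\eta+\beta^2)\,\kappa d/\eps^2$, up to logarithmic factors, once $\kappa$ and $\beta^2d$ exceed powers of a logarithm. The lower bound allows arbitrary adaptation, exact real-valued evaluations, directional derivatives and a free draw from the posterior. It is attained by the RWM when there is no useful approximation, and in general by delayed acceptance with subchains of length about $\beta^{-2}$. For nearly Gaussian, strongly log-concave targets we show that the factor $d$ is still unavoidable. The optimal cost is then $\beta^4d/\eps^2$, again up to logarithms.
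\end{abstract}

\emph{Keywords}: Markov Chain Monte Carlo, Delayed-Acceptance, Surrogate transition, Query complexity, Minimax optimality.

\section{Introduction}

The random walk Metropolis (RWM) algorithm needs only pointwise evaluations of an unnormalised posterior density. It is therefore a common choice when each evaluation requires running a numerical solver. It spends of order $d$ evaluations per effective sample in dimension $d$ \cite{RGG}, multiplied by a condition number \cite{ALPW}. Delayed acceptance \cite{CF,Liu} reduces this expense by moving with a cheap approximation and consulting the posterior only to correct the move.

Sherlock, Thiery and Golightly \cite{STG} proved a diffusion limit for the delayed-acceptance RWM (DARWM) on product targets. They expressed its gain through two quantities, the relative cost of the approximation and its accuracy. They also pointed out that their theory does not cover the version in which several cheap steps precede each correction.

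Like the rest of the optimal-scaling literature, that analysis compares different tunings of one algorithm. A practitioner has a much wider choice. One may fit an emulator to past evaluations, improve the approximation during the run, use non-reversible dynamics, or give up Markov chains for importance sampling or quadrature. A Metropolis chain reduces each evaluation to a single accept-reject decision and soon forgets it, so large savings seem plausible, at least in long runs. We show that in the worst case they are not available.

\subsection{Contributions}

Our main result, Theorem \ref{thm.minimax}, determines up to logarithmic factors the least cost of computing a posterior mean, over all algorithms:
\begin{equation}\label{eq.law}
\textrm{(cost per effective sample)}\;\approx\;(\eta+\beta^2)\times\kappa\times d .
\end{equation}
Here $\kappa$ is the Poincar\'e constant in units of the curvature, $\eta$ is the relative cost of the approximation and $\beta$ is the slope of its error per coordinate. There are three consequences.
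\begin{enumerate}
\item The RWM is minimax optimal among all gradient-free algorithms, simultaneously in the dimension, the conditioning and the accuracy. No amount of learning from past evaluations lowers the worst-case cost per effective sample by more than logarithmic factors.
\item An approximation reduces the minimax cost by a factor of about $1/(\eta+\beta^2)$. Thus cost and accuracy, the two quantities singled out in \cite{STG}, govern the best possible method as well as the DARWM.
\item Delayed acceptance with subchains achieves this reduction, without any product or convexity assumption.
\end{enumerate}
The heart of the article is the lower bound, Theorem \ref{thm.lower}. Its hard targets are smooth but not log-concave. Theorem \ref{thm.gauss} gives a second pair of matching bounds, for strongly log-concave targets close to a Gaussian.

Throughout, $c$ and $C$ denote positive universal constants whose values may change from line to line. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.

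\section{Delayed-acceptance Random Walks}

Let $\pi\propto e^{-U}$ be the posterior on $\RR^d$, let $\pi_a\propto e^{-U_a}$ be its approximation, and set $s=U-U_a$. Denote by $P$ the lazy RWM kernel for $\pi$ with scaling $\lambda=d^{-1/2}$. From $x$ it draws $Z\sim N(0,I_d)$ and moves to $x+\lambda Z$ with probability $\frac12\alpha(x,Z)$, where
\[
\alpha(x,z)=1\wedge e^{U(x)-U(x+\lambda z)} .
\]
Denote by $Q$ the same kernel with $U_a$ in place of $U$.

\subsection{Delayed-Acceptance strategies}

Fix an integer $k\ge1$. One iteration of delayed acceptance with subchains of length $k$, which is the surrogate transition method of \cite{Liu}, proceeds from $x$ as follows.
\begin{enumerate}
\item {\bf Stage-One}: run $k$ steps of $Q$ from $x$ and call the endpoint $x^*$.
\item {\bf Stage-Two}: move to $x^*$ with probability $1\wedge e^{s(x)-s(x^*)}$, and otherwise stay at $x$.
\end{enumerate}
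The resulting kernel $P_k$ is reversible with respect to $\pi$. An iteration uses at most $k$ new evaluations of $U_a$ and one of $U$. The case $k=1$ is a lazy DARWM.

\subsection{Earlier work on efficiency and complexity}

Diffusion limits for the RWM go back to \cite{RGG} and were extended to dependent targets in \cite{YRR}. For smooth strongly log-concave targets, \cite{ALPW} proves a spectral gap of order at least $1/(\kappa d)$ and shows that the dependence on $d$ is sharp for that kernel; see \cite{LT} for non-smooth targets. These results concern particular Markov chains.

Lower bounds for all algorithms are known in other settings. Math\'e and Novak \cite{MN} treat integration against densities with a bounded ratio of supremum to infimum. Chierichetti and Haddadan \cite{CH} show that averaging a function over a graph requires a number of queries proportional to the mixing time divided by $\eps^2$. Ge, Lee and Lu \cite{GeLL} prove that a normalising constant requires $d^{1-o(1)}/\eps^{2-o(1)}$ queries. The closest result on approximations is that of Gopi, Lee and Liu \cite{GoLL}. They draw one sample from a $G$-Lipschitz convex perturbation of a $\mu$-strongly convex potential using about $G^2/\mu$ evaluations, and give a nearly matching lower bound in a finite-sum model.

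The query complexity of drawing a single sample is studied in \cite{Chewi,OAI} for strongly log-concave targets, and in \cite{ZS} under log-Sobolev inequalities as well. Recent lower bounds for convex optimisation from exact values \cite{ZZQL} and for convex bodies with a membership oracle \cite{Vem,LPST} are related in spirit.

We claim no novelty for any one of the factors $\kappa$, $d$ and $\eps^{-2}$ taken alone. To our knowledge, Theorem \ref{thm.lower} is the first lower bound in which they multiply, and hence the first to match the cost of the RWM. Our proof borrows products of small blocks divided into cells from \cite{GeLL}, rare heavy traps from \cite{CH}, and the Gaussian-channel bound for adaptive linear measurements used, for example, in \cite{PW}.

\section{High dimensional regime}

\subsection{Target distributions}

\begin{assumptions}\label{ass.smooth}
The potentials $U$ and $U_a$ are $C^2$, with $\|\nabla^2U\|\le1$ and $\|\nabla^2U_a\|\le1$ everywhere.
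\end{assumptions}

\begin{assumptions}\label{ass.poincare}
For some $\kappa\ge1$, every bounded $C^1$ function $g$ satisfies $\Var_\pi(g)\le\kappa\,\pi(|\nabla g|^2)$.
\end{assumptions}

The first condition fixes the unit of length. In suitable units, both conditions on $U$ hold for a strongly log-concave target with condition number $\kappa$.

\subsection{Deterministic approximation}

\begin{assumptions}\label{ass.error}
For some $\beta\in(0,1]$, the error satisfies $|\nabla s|\le\beta\sqrt d$ everywhere.
\end{assumptions}

The parameter $\beta$ is a uniform version of the root-mean-square slope $I\beta_2$ of \cite{STG}. Let $\mathcal C(d,\kappa,\beta)$ be the class of pairs $(U,U_a)$ satisfying Assumptions \ref{ass.smooth}--\ref{ass.error}.

\subsection{Computational cost}

An \emph{algorithm} knows the class and receives one draw $X_0\sim\pi$ free of charge. It may use unlimited randomness, memory and computation. It learns about $(U,U_a)$ through finitely many adaptively chosen \emph{queries}. A query returns the exact value, or an exact directional derivative, of one of the two unnormalised potentials at one point. Queries to $U$ cost $1$ and queries to $U_a$ cost $\eta\in[0,1]$. A full gradient therefore counts as $d$ queries.

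An algorithm is \emph{$\eps$-accurate} on a class if, for every pair in the class, its output $\widehat m$ satisfies
\[
\PP\big(|\widehat m-\pi(x_1)|\le\eps\,\Var_\pi(x_1)^{1/2}\big)\ge0.999 .
\]
A root-mean-square error of $\eps/32$ standard deviations suffices. We write $\Cost(\mathcal C,\eps)$ for the infimum of the budgets $B$ such that some $\eps$-accurate algorithm never spends more than $B$. Since of order $\eps^{-2}$ independent draws give this accuracy, $\eps^2\,\Cost(\mathcal C,\eps)$ is the optimal cost per effective sample. We set
\[
\Lambda=\log(3d\kappa/\eps).
\]

\section{Complexity analysis}

\subsection{A lower bound for all algorithms}

\begin{thm}\label{thm.lower}
Suppose that $\kappa\ge C\Lambda^9$, $\beta^2d\ge C\Lambda$ and $\eps\le c$. There is a family of smooth pairs in $\mathcal C(d,\kappa,\beta)$, all with the same isotropic Gaussian $\pi_a$, on which every $\eps$-accurate algorithm needs at least
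\[
c\,\Lambda^{-10}\;\beta^2\kappa d/\eps^2
\]
queries to $U$ in the worst case. Each of the following refinements also holds.
\begin{enumerate}
\item If $\beta^2\kappa\ge C\Lambda^9$, the family can be chosen so that $\|\nabla^2s\|\le\beta^2$.
\item With the exponents $9$ and $10$ replaced by $14$ and $15$, the targets can be chosen to satisfy the log-Sobolev inequality $\mathrm{Ent}_\pi(g^2)\le2\kappa\,\pi(|\nabla g|^2)$.
\end{enumerate}
\end{thm}

The proof is in Section \ref{sec.proof.lower}, and its idea is as follows. The target is a product of about $\beta^2d$ blocks of logarithmic dimension. Each block is divided into about $\kappa/\eps^2$ cells. One cell in about $\kappa$ contains a trap, a deep well that shifts the mean in a hidden direction. A constant fraction of the traps must be found.

So far the construction fails, for two reasons. First, a query visits every block at once, so the rare traps could be located by group testing. We prevent this by placing each trap at a location given by a random key, one for every cell. The potential leads a Markov chain to that location, so the Poincar\'e constant barely changes. An algorithm, however, must learn the key before it can see whether the cell holds a trap.

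Second, a single exact real number could encode all the keys. We prevent this by adding a tiny Gaussian perturbation to the potential, which limits each query to a logarithmic amount of information. On average a query then opens only a bounded number of cells, and the three factors multiply.

\subsection{The error of the random walk algorithms}

\begin{prop}\label{prop.upper}
Let $(U,U_a)\in\mathcal C(d,\kappa,\beta)$, let $f\in L^4(\pi)$ and put $\bar f=f-\pi(f)$. Let $\mathrm{MSE}$ be the mean squared error of the average of $f$ over $N$ iterations of a stationary chain.
\begin{enumerate}
\item For the kernel $P$, $\ \mathrm{MSE}\le C\kappa d\,\|\bar f\|_2^2/N$.
\item If $\ell\ge1$, $1\le k\le\kappa d$ and $8k\beta^2\ell^3\le1$, then for the kernel $P_k$,
\[
\mathrm{MSE}\le C\,\frac{\kappa d}{Nk}\,\|\bar f\|_2^2+C(\kappa d)^{1/2}e^{-\ell/4}\,\|\bar f\|_2\|\bar f\|_4 .
\]
\end{enumerate}
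\end{prop}

Thus, while $k$ is somewhat smaller than $\beta^{-2}$, one expensive evaluation does the work of $k$ RWM iterations. The proof is in Section \ref{sec.proof.upper}.

\section{Optimising the efficiency}

\subsection{General targets}

\begin{thm}\label{thm.minimax}
Suppose that $\kappa\ge C\Lambda^9$, $\beta^2d\ge C\Lambda$ and $\eps\le c$. For every $\eta\in[0,1]$,
\[
c\,\Lambda^{-10}\,(\eta+\beta^2)\,\frac{\kappa d}{\eps^2}\;\le\;\Cost\big(\mathcal C(d,\kappa,\beta),\eps\big)\;\le\;C\,(\eta+\Lambda^3\beta^2)\,\frac{\kappa d}{\eps^2}.
\]
The upper bound is attained by an ergodic average of $P$ or of $P_k$.
\end{thm}

\begin{proof}
Theorem \ref{thm.lower} gives the term $\beta^2$ in the lower bound. For the term $\eta$, take the targets which that theorem provides for $\beta=1$ and pair each with the perfect approximation $U_a=U$. These pairs belong to $\mathcal C(d,\kappa,\beta)$ for every $\beta$. All queries are now queries to $U$, and each costs at least $\eta$. The larger of the two bounds is at least half their sum.

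For the upper bound let $f(x)=x_1$. Integration by parts gives $\pi(\bar f\,\partial_1U)=1$ and $\pi((\partial_1U)^2)=\pi(\partial_{11}U)\le1$, so $\|\bar f\|_2\ge1$. The Poincar\'e inequality applied to $\bar f$ and $\bar f^2$ gives $\|\bar f\|_4^4\le5\kappa^2$. If $\ell$ is a large enough multiple of $\Lambda$, the last term in Proposition \ref{prop.upper} is therefore at most $\eps^2\|\bar f\|_2^2/2000$.

If $8\beta^2\ell^3>1$, run $P$ for $\lceil C\kappa d/\eps^2\rceil$ iterations. Otherwise take $k=\lfloor1/(8\beta^2\ell^3)\rfloor\le d$ and run $P_k$ for $N=\lceil C\kappa d/(k\eps^2)\rceil$ iterations, at a cost of at most $(N+1)(1+\eta k)$. Chebyshev's inequality completes the proof.
\end{proof}

The bound also applies to sampling. Suppose that $m$ points have a joint law within total variation $1/2000$ of $\pi^{\otimes m}$. By Chebyshev's inequality, the average of their first coordinates is $\eps$-accurate for $\eps=(2000/m)^{1/2}$.

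\begin{cor}
Under the conditions of Theorem \ref{thm.minimax} with $\eps=(2000/m)^{1/2}$, producing $m$ such points costs at least $c\Lambda^{-10}\,m\,(\eta+\beta^2)\kappa d$ in the worst case.
\end{cor}

\subsection{Nearly Gaussian targets}

For $\beta\le1/2$, let $\mathcal G(d,\beta)$ be the class of pairs with $U_a(x)=|x|^2/2$ and with an error $s\in C^2$ such that $|\nabla s|\le\beta\sqrt d$ and $\|\nabla^2s\|\le\beta$. These targets are strongly log-concave, with condition number at most three. Since $U_a$ is known, we take $\eta=0$.

\begin{thm}\label{thm.gauss}
Let $\Lambda=\log(3d/\eps)$. If $\beta^2d\ge1$, $d\ge C\Lambda$ and $\eps\le c\beta^2\Lambda^{-7}$, then
\[
c\,\Lambda^{-15}\,\frac{\beta^4d}{\eps^2}\;\le\;\Cost\big(\mathcal G(d,\beta),\eps\big)\;\le\;C\,\Lambda^3\,\frac{\beta^4d}{\eps^2}.
\]
The upper bound is attained by the ergodic average of $-\partial_1s$ along $P$ or $P_k$.
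\end{thm}

The proof is in Section \ref{sec.proof.gauss}. With $\beta=1/2$, the theorem shows that about $d$ evaluations per effective sample are necessary even for well-conditioned log-concave targets. For small $\beta$ the approximation helps twice. Delayed acceptance saves one factor $\beta^2$, and the classical control variate $\partial_1U$ \cite{AC} saves another.

\subsection{Tuning guidelines}

In the range covered by Proposition \ref{prop.upper}, the bound on the cost of $P_k$ is proportional to $1/k+\eta$. Up to logarithms, any subchain length between $1/(\eta+\beta^2)$ and $1/\beta^2$ is therefore minimax optimal, with the ordinary RWM scaling inside the subchain.

Enlarging the scaling of the one-step DARWM does not have the same effect. In the notation of \cite{STG}, its limiting efficiency at scaling $\mu$ is $\mu^2\alpha_{12}/(\eta+\alpha_1)$, where $\alpha_{12}\le\alpha_1$ and $\alpha_{12}\le2\Phi(-\mu/2)\le e^{-\mu^2/8}$. The efficiency is thus at most $8\max\{1,\log(1/\eta)\}$, however accurate the approximation. For a cheap and accurate approximation this is far below $1/(\eta+\beta^2)$.

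\section{Discussion}

We have shown that \eqref{eq.law} describes the difficulty of the computational problem, and that random walk algorithms attain it. A method that beats them by more than logarithmic factors must use something beyond Assumptions \ref{ass.smooth}--\ref{ass.error}, such as convexity, known structure or cheap gradients. Even with gradients, Theorem \ref{thm.lower} with $\beta=1$ requires $c\Lambda^{-10}\kappa/\eps^2$ gradient evaluations. Hamiltonian and piecewise deterministic samplers therefore cannot replace $\kappa$ by $\sqrt\kappa$ on this class. A pseudo-marginal estimate with a known noise law can be simulated from an exact value, so the lower bounds also apply to the number of such estimates.

The results have three limitations. They are worst-case statements, and particular posteriors may be much easier. The powers of $\Lambda$ have not been optimised, so the lower bounds are informative about orders of growth and not about constants. Finally, we have not determined the dependence on $\kappa$ within the log-concave class.

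\appendix
\section*{Supplementary Material}

Section \ref{sec.targets} constructs the blocks of the hard targets. Section \ref{sec.proofs} proves the main results, and Section \ref{sec.technical} proves three technical lemmas. We write $\gamma$ for the standard Gaussian law in any dimension, and use the following standard facts; see \cite{BGL} for the functional inequalities.
\begin{itemize}
\item The Poincar\'e or log-Sobolev constant of a product is the largest constant of its factors.
\item (Holley--Stroock) Multiplying a density by a function with $\sup/\inf\le R$ multiplies these constants by at most $R$.
\item A density on a convex set whose potential has Hessian at least $\rho I$ has Poincar\'e constant at most $1/\rho$.
\item A $1$-Lipschitz function $F$ satisfies $\gamma(e^{F-\gamma(F)})\le e^{1/2}$.
\item A polynomial $W$ of degree at most two in Gaussian variables satisfies $\EE W^4\le81(\EE W^2)^2$.
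\item (Paley--Zygmund) $\PP(W^2\ge\frac12\EE W^2)\ge(\EE W^2)^2/(4\,\EE W^4)$.
\end{itemize}

\section{Hard targets}\label{sec.targets}

\noindent{\bf Cells.} Fix a smooth even function $\chi_0:\RR\to[0,1]$ that vanishes on $[-\frac12,\frac12]$ and equals one outside $(-1,1)$. For $u\in\RR^p$ put $\chi(u)=\prod_j\chi_0(2pu_j)$. We call the $2^p$ orthants of $\RR^p$ \emph{cells}, and for a cell $o$ we set $\chi_o=\chi\mathbf 1_o$. The functions $\chi_o$ are smooth and have disjoint supports. Direct differentiation and a union bound give
\begin{equation}\label{eq.chi}
|\nabla\chi|\le Cp^{3/2},\qquad\|\nabla^2\chi\|\le Cp^3,\qquad\gamma(\chi=1)\ge\tfrac12 .
\end{equation}

\noindent{\bf Keys and rooms.} Let $h=\tanh$ and $\vartheta=\frac12\gamma(h^2)>0$. Fix a smooth function $\psi:\RR\to[0,1]$ that vanishes on $(-\infty,\vartheta/4]$ and equals one on $[\vartheta/2,\infty)$. Let $r\ge\max(p,8/\vartheta^2)$ be an integer. A \emph{block} has coordinates $(u,v,w)\in\RR^p\times\RR^r\times\RR$. For a cell $o$ and a \emph{key} $y\in\{-1,1\}^r$, define three \emph{features},
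\[
A_{o,y}=\sum_{j=1}^r\log\Big(1+\tfrac12\chi_o(u)\,y_jh(v_j)\Big),\qquad
R_{o,y}=\chi_o(u)\,\psi\Big(\frac1r\sum_{j=1}^ry_jh(v_j)\Big),\qquad
R_{o,y}\,h(w).
\]
The last two vanish outside the closed set
\[
\mathrm{Room}(o,y)=\Big\{u\in\mathrm{supp}\,\chi_o,\ \ \frac1r\sum_jy_jh(v_j)\ge\vartheta/4\Big\}.
\]
By Hoeffding's inequality, for any fixed point and a uniformly random key,
\begin{equation}\label{eq.guess}
\PP\big((u,v,w)\in\mathrm{Room}(o,y)\big)\le e^{-\vartheta^2r/32}.
\end{equation}

\noindent{\bf Traps.} Let $m\ge2$ and $T\ge4$ be powers of two with $mT=2^p$. Fix a partition of the cells into $m$ \emph{groups} of $T$ cells. The hidden parameters of a group $G$ are a key $y_o$ for each $o\in G$, a \emph{trap} $o_G\in G$, and a sign $\sigma_G\in\{-1,1\}$. The law of the block is $\nu\propto e^H\gamma$, where
\begin{equation}\label{eq.H}
H=\sum_oA_{o,y_o}+\sum_G\big(\log T+\sigma_Gh(w)\big)\,R_{o_G,y_{o_G}} .
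\end{equation}

\begin{lem}\label{lem.block}
The following hold for all values of the hidden parameters.
\begin{enumerate}
\item Each group has $\nu$-probability $1/m$, and the law $\nu$ conditioned on a group depends only on that group's parameters.
\item We have $\nu(w^2)\le C$ and $\nu(w)=\frac am\sum_G\sigma_G$, where $a\ge c$ does not depend on the hidden parameters.
\item If $F$ is $H$ or any feature, then $|F|\le Cr$, $|\nabla F|\le Cr^{5/2}$ and $\|\nabla^2F\|\le Cr^4$.
\item The Poincar\'e constant of $\nu$ is at most $CTr^5$, and its log-Sobolev constant is at most $CTr^{10}$.
\end{enumerate}
\end{lem}

\section{Proofs}\label{sec.proofs}

\subsection{Proof of Theorem \ref{thm.lower}}\label{sec.proof.lower}

Let $r=\lceil C_0\Lambda\rceil$, with $C_0$ large. For small constants $c_1,c_2,c_3$, let $m$ and $T$ be the largest powers of two with
\[
m\le c_1/\eps^2,\qquad T\le c_2\kappa/r^9,\qquad\textrm{and let}\quad n=\lfloor c_3\beta^2d/r\rfloor .
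\]
The hypotheses ensure that $m\ge2$, $T\ge4$, $n\ge1$, $p=\log_2(mT)\le r$ and $n(p+r+1)\le d$. We show that $N\le c\,nmT$ queries to $U$ cannot suffice. This proves the theorem, since $nmT\ge c\beta^2\kappa d/(r^{10}\eps^2)$.

\subsubsection{The family of targets}

Split the coordinates of $z\in\RR^d$ into $n$ blocks and a remainder. Let $\theta$ collect the hidden parameters of all blocks, drawn independently and uniformly. Let $\Psi(z)\in\RR^J$ list every feature of every block, over all cells and all possible keys, so that $J=3n2^{p+r}$. The sum of the functions \eqref{eq.H} over the blocks is $\langle b(\theta),\Psi\rangle$, for a coefficient vector that satisfies
\[
|b(\theta)|^2\le n\big(mT+m(p^2+1)\big)\le J .
\]
Independently draw $\xi\sim N(0,J^{-4}I_J)$, and define
\[
\pi_{\theta,\xi}\propto\exp\big(\langle b(\theta)+\xi,\Psi\rangle\big)\,\gamma,\qquad\pi_\theta=\pi_{\theta,0},\qquad f(z)=n^{-1/2}\sum_{i=1}^nw_i .
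\]

Since $\EE\|\xi\|_1\le1/J$, the event $\Omega=\{\|\xi\|_1\le J^{-1/2}\}$ has probability at least $3/4$. On $\Omega$, Lemma \ref{lem.block} shows that $\langle\xi,\Psi\rangle$ and its first two derivatives are bounded by $Cr^42^{-r/2}$. This is at most $\eps$ when $C_0$ is large.

Put $x=\sqrt L\,Oz$, where $O$ is a fixed orthogonal matrix such that $x_1=\sqrt L\,f(z)$. Define
\[
U_a(x)=|z|^2/2,\qquad U(x)=|z|^2/2-\langle b(\theta)+\xi,\Psi(z)\rangle .
\]
On $\Omega$, Lemma \ref{lem.block}, tensorisation and the Holley--Stroock bound give
\begin{equation}\label{eq.scaling}
\|\nabla^2s\|\le Cr^4/L,\qquad|\nabla s|^2\le Cnr^5/L,\qquad\textrm{(Poincar\'e constant)}\le CTr^5L .
\end{equation}
Take $L$ to be a large multiple of $r^4$, and then $c_2$ and $c_3$ small. The pair now belongs to $\mathcal C(d,\kappa,\beta)$ on $\Omega$. Queries to $U_a$ carry no information, so we ignore them, and we work in the coordinates $z$.

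Suppose that an $\eps$-accurate algorithm makes at most $N$ queries, and let $\widehat f$ be its estimate of the mean of $f$. We run it on the potential given by $(\theta,\xi)$, stopping it after $N$ queries in any case, but we supply it with $X_0\sim\pi_\theta$.

On $\Omega$ the ratio $d\pi_{\theta,\xi}/d\pi_\theta$ lies in $[e^{-2\eps},e^{2\eps}]$. Also $\Var_{\pi_\theta}(f)\le C$. It follows that $\Var_{\pi_{\theta,\xi}}(f)\le C$ and $|\pi_{\theta,\xi}(f)-\pi_\theta(f)|\le C\eps$. Hence, for a constant $C_1$ that does not depend on $c_1$,
\begin{equation}\label{eq.success}
\PP\big(\Omega,\ |\widehat f-\pi_\theta(f)|>C_1\eps\big)\le e^{2\eps}/1000<1/84 .
\end{equation}

By Lemma \ref{lem.block}, $X_0$ can be generated by choosing a uniformly random group in each block, independently of $\theta$, and then sampling within it. Let $\mathcal W$ consist of these $n$ groups, their parameters, $X_0$, and the algorithm's random seed. Call the other $n(m-1)$ groups, and their cells and traps, \emph{hidden}. Given $\mathcal W$, the vector $\xi$ and the parameters of the hidden groups retain their original independent laws.

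\subsubsection{Each query carries little information}

Up to a known term, the $t$-th answer is $\langle q_t,b(\theta)+\xi\rangle$. The vector $q_t\in\RR^J$ is determined by $\mathcal W$ and the earlier answers. After Gram--Schmidt orthogonalisation we may assume that each $q_t$ is either zero or a unit vector orthogonal to its predecessors.

In the latter case, given $\theta$, $\mathcal W$ and the past, the answer is Gaussian with variance $J^{-4}$, and its mean has modulus at most $\sqrt J$. Given only $\mathcal W$ and the past, its variance is thus at most $J+J^{-4}$. The Gaussian maximises entropy for a given variance. By the chain rule, the transcript $\mathcal T$ of answers therefore satisfies
\begin{equation}\label{eq.info}
I(\theta;\mathcal T\mid\mathcal W)\le\frac N2\log(1+J^5)\le CrN .
\end{equation}

\subsubsection{Few cells are opened}

A cell $o$ of block $i$, with key $y$, is \emph{opened} if the $i$-th block of some query point lies in $\mathrm{Room}(o,y)$. Put $\tau=\vartheta^2r/64$, and consider a hidden cell. If its key were independent of $\mathcal T$ given $\mathcal W$, then by \eqref{eq.guess} it would be opened with probability at most $Ne^{-2\tau}$. We apply the entropy inequality $\EE_\mu F\le\mathrm{KL}(\mu\|\mu')+\log\EE_{\mu'}e^F$ to $\tau$ times the indicator of opening, and obtain
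\[
\tau\,\PP(\textrm{the cell is opened})\le I(y;\mathcal T\mid\mathcal W)+Ne^{-\tau}.
\]
The hidden keys are independent given $\mathcal W$, so their mutual informations with $\mathcal T$ sum to at most \eqref{eq.info}. There are at most $nmT\le e^{2\Lambda}\le e^\tau$ cells. Summing over them and dividing by $\tau$ gives
\begin{equation}\label{eq.opened}
\EE\big[\textrm{number of hidden cells opened}\big]\le CN .
\end{equation}

\subsubsection{Few traps are found}

Fix a hidden group $G$, and let $N_G$ be the number of its cells that are opened. Its trap is \emph{found} if $o_G$ is opened. Consider a reference run in which the trap term of $G$ is deleted from \eqref{eq.H}, with $\mathcal W$, $\xi$ and all other parameters unchanged. Let $S$ be the set of the first $T/4$ cells of $G$ opened in the reference run, or all opened cells of $G$ if there are fewer. Then $S$ is independent of $o_G$, so $\PP(o_G\in S)\le1/4$.

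The two potentials coincide outside the closed room of $o_G$. The two runs therefore make the same queries up to and including the first one that opens $o_G$. If the trap is found, then either $o_G\in S$ or $N_G>T/4$. By Markov's inequality,
\[
\PP(\textrm{the trap of }G\textrm{ is found})\le\tfrac14+4\,\EE[N_G]/T .
\]
By \eqref{eq.opened}, if $N\le c\,nmT$, the expected fraction of hidden traps found is at most $1/2$.

Let $V$ be the fraction of hidden traps not found, multiplied by $\mathbf 1_\Omega$. Then $0\le V\le1$ and $\EE V\ge1/4$, so $\PP(V\ge1/8)\ge1/7$. Thus, with probability at least $1/7$, the event $\Omega$ holds and at least $nm/16$ hidden traps are not found.

\subsubsection{Conclusion}

Condition on $\mathcal W$, $\xi$, all keys, all trap positions, the set of traps found, and their signs. Changing the signs of the other hidden traps changes no answer. Those signs therefore remain independent and uniform, while $\widehat f$ is fixed. By Lemma \ref{lem.block},
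\[
\pi_\theta(f)=\frac a{m\sqrt n}\sum_{i,G}\sigma_{i,G}.
\]
Hence $W=\widehat f-\pi_\theta(f)$ is conditionally a constant plus a Rademacher sum, and $\EE W^4\le3(\EE W^2)^2$ for the conditional moments. When $V\ge1/8$ the conditional second moment is at least $a^2/(16m)$. The Paley--Zygmund inequality gives
\[
\PP\big(\Omega,\ W^2\ge a^2/(32m)\big)\ge\tfrac17\cdot\tfrac1{12}=\tfrac1{84}.
\]
Since $m\le c_1/\eps^2$, this contradicts \eqref{eq.success} when $c_1$ is small.

For the first refinement, take $L$ to be a large multiple of $r^4/\beta^2$, take $n=\lfloor c_3d/r\rfloor$, and let $T$ be the largest power of two below $c_2\beta^2\kappa/r^9$. Then \eqref{eq.scaling} gives the required bounds, and $nmT$ has the same order as before. For the second, let $T$ be the largest power of two below $c_2\kappa/r^{14}$ and use the log-Sobolev bound of Lemma \ref{lem.block}. The rest of the proof is unchanged. \qed

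\subsection{Proof of Proposition \ref{prop.upper}}\label{sec.proof.upper}

For a $\pi$-reversible kernel $K$, write $\DD_K(g)=\frac12\iint(g(y)-g(x))^2\,\pi(dx)K(x,dy)$.

\begin{lem}\label{lem.gap}
For every $x$ we have $\PP(\alpha(x,Z)\ge e^{-12})\ge1/10$. Moreover, $\Var_\pi(g)\le C\kappa d\,\DD_P(g)$ for all $g\in L^2(\pi)$.
\end{lem}

\begin{lem}\label{lem.increment}
If $X\sim\pi$ and $Z\sim N(0,I_d)$ are independent, then $D=s(X+\lambda Z)-s(X)$ satisfies $\EE e^{|D|/\beta}\le C$.
\end{lem}

The first part of the proposition follows from Lemma \ref{lem.gap}. For the second we compare $P_k$ with $P^k$ through a weak Poincar\'e inequality, a tool developed for Markov chains in \cite{ALPWweak}.

\subsubsection{Comparison of paths}

Describe $k$ steps of either $P$ or $Q$ by the starting point $X_0\sim\pi$, the Gaussian vectors $Z_j$, and the acceptance indicators. Let $a_j$ and $a_j'$ be the probabilities of accepting the $j$-th proposal under $P$ and $Q$; both lie in $(0,\frac12]$. The log-likelihood ratio of $Q$ with respect to $P$ is $\sum_j\zeta_j$. Here $\zeta_j=\log(a_j'/a_j)$ upon acceptance, and $\zeta_j=\log\{(1-a_j')/(1-a_j)\}$ upon rejection.

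Put $D_j=s(X_{j-1}+\lambda Z_j)-s(X_{j-1})$. Then $|\log(a_j'/a_j)|\le|D_j|$. Since $t\mapsto\log(1-e^t/2)$ is $1$-Lipschitz on $(-\infty,0]$, we have $|\zeta_j|\le|D_j|$ in both cases.

We work under $P$, so that every $X_j$ has law $\pi$. Let $\tilde\zeta_j=\zeta_j\mathbf 1\{|D_j|\le\beta\ell\}$. Given the past and $Z_j$, we have $\EE e^{\tilde\zeta_j}=1$ and $|\tilde\zeta_j|\le\beta\ell\le1$. As $e^t\le1+t+t^2$ on $[-1,1]$, the conditional mean of $\tilde\zeta_j$ is at least $-\beta^2\ell^2$. These means sum to at least $-1/8$. The Azuma--Hoeffding inequality and Lemma \ref{lem.increment} now give
\[
\PP\Big(\sum_j\zeta_j<-1\Big)\le\exp\Big(-\frac1{8k\beta^2\ell^2}\Big)+Cke^{-\ell}\le Cke^{-\ell}=:\delta .
\]

Let $\mu=\pi\otimes Q^k$ and $\mu'=\pi\otimes P^k$. Let $\rho\le\mu'$ be the law of $(X_0,X_k)$ under $P$, restricted to the event above. Then $\rho$ has mass at most $\delta$, and $\mu\ge e^{-1}(\mu'-\rho)$.

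Write $\mu^\top$ for the image of $\mu$ under $(x,y)\mapsto(y,x)$. Reversibility of $Q$ gives $\mu^\top=e^{s(x)-s(y)}\mu$, so $\pi\otimes P_k=\mu\wedge\mu^\top$ off the diagonal. Since $\mu'$ is symmetric, $\mu\wedge\mu^\top\ge e^{-1}(\mu'-\rho-\rho^\top)$. By the Cauchy--Schwarz inequality,
\[
\DD_{P_k}(g)\ge e^{-1}\big(\DD_{P^k}(g)-4\sqrt\delta\,\|g\|_4^2\big).
\]
The kernel $P$ is lazy and $k\le\kappa d$, so Lemma \ref{lem.gap} shows that $P^k$ has spectral gap at least $ck/(\kappa d)$. Therefore, with $\Gamma=ck/(\kappa d)$,
\begin{equation}\label{eq.weak}
\DD_{P_k}(g)\ge\Gamma\,\Var_\pi(g)-C\sqrt\delta\,\|g\|_4^2 .
\end{equation}

\subsubsection{The mean squared error}

For $t\in[-1,1]$ we have $N^{-2}\sum_{i,j=1}^Nt^{|i-j|}\le3/\{1+N(1-t)\}$. Indeed, the left side is at most $\min\{1,2/(N(1-t))\}$ for $t\ge0$, and at most $1/N$ for $t<0$. By the spectral theorem,
\[
\mathrm{MSE}\le3\langle\bar f,g\rangle,\qquad\textrm{where}\quad g=\big(I+N(I-P_k)\big)^{-1}\bar f .
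\]
The function $g$ is a convex combination of the functions $P_k^j\bar f$. It is thus centred, with $\|g\|_4\le\|\bar f\|_4$. From \eqref{eq.weak},
\[
\|\bar f\|_2\|g\|_2\ge\langle\bar f,g\rangle\ge N\DD_{P_k}(g)\ge N\Gamma\|g\|_2^2-CN\sqrt\delta\,\|\bar f\|_4^2 .
\]
Hence $\|g\|_2\le\|\bar f\|_2/(N\Gamma)+C\delta^{1/4}\Gamma^{-1/2}\|\bar f\|_4$. Since $\delta^{1/4}\Gamma^{-1/2}\le C(\kappa d)^{1/2}e^{-\ell/4}$, the result follows. \qed

\subsection{Proof of Theorem \ref{thm.gauss}}\label{sec.proof.gauss}

\subsubsection{Upper bound}

After multiplying the coordinates by $\sqrt{3/2}$, a pair in $\mathcal G(d,\beta)$ belongs to $\mathcal C(d,3,\beta)$. Since $\pi(\partial_1U)=0$, the function $f=-\partial_1s$ has mean $\pi(x_1)$. It is $\beta$-Lipschitz, so $\|\bar f\|_2\le\|\bar f\|_4\le C\beta$, whereas $\Var_\pi(x_1)\ge2/3$.

Choose $\ell$ and $k$ as in the proof of Theorem \ref{thm.minimax}, using $P$ with $k=1$ if $8\beta^2\ell^3>1$. By Proposition \ref{prop.upper}, $\lceil C\beta^2d/(k\eps^2)\rceil\le C\Lambda^3\beta^4d/\eps^2$ iterations suffice. Each uses two queries to $U$.

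\subsubsection{Lower bound: the family of targets}

For a large constant $C_2$ and small constants $c_4,c_5$, set
\[
t=c_4\beta\Lambda^{-3},\qquad\delta=t/(C_2\sqrt\Lambda).
\]
Let $M=2^p$ be the largest power of two below $c_5\delta^4/\eps^2$, and let $n=\lfloor d/(p+1)\rfloor$. Then $p\le C\Lambda$ and $n\ge cd/\Lambda$. The hypothesis on $\eps$ makes $M$ larger than any prescribed constant.

Use $n$ blocks with coordinates $(u,w)\in\RR^p\times\RR$, and put
\[
s=-\sum_{i=1}^nH_i,\qquad H_i=\sum_o\chi_o(u_i)\big(a_{i,o}+b_{i,o}h(w_i)\big).
\]
The $2nM$ coefficients are $(a,b)=\delta g$, with $g$ standard Gaussian. Let $\mathcal K$ be the event that they all have modulus at most $t$. For $C_2$ large, $\PP(\mathcal K^c)\le10^{-4}$. On $\mathcal K$, \eqref{eq.chi} gives
\[
|H_i|\le1,\qquad\|\nabla^2s\|\le Ctp^3\le\beta,\qquad|\nabla s|^2\le Cnt^2p^3\le\beta^2d .
\]
The class is invariant under rotations, so we may take $f=n^{-1/2}\sum_iw_i$ as the first coordinate.

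Suppose that an $\eps$-accurate algorithm makes $N\le nM/8$ queries. A value of $H_i$ costs one query, obtained by setting $u=0$ in the other blocks. On $\mathcal K$ we can therefore simulate $X_0$ by blockwise rejection sampling from $\gamma$, with acceptance probability at least $e^{-2}$. If we stop after $Cn$ trials, the simulation fails with probability at most $10^{-4}$.

We obtain an algorithm that needs no initial draw and makes $N'\le N+Cn\le nM/4$ queries, all linear in $g$. Since $\Var_\pi(f)\le2$ on $\mathcal K$, its output satisfies
\begin{equation}\label{eq.success2}
\PP\big(\mathcal K,\ |\widehat f-\pi(f)|\le\sqrt2\,\eps\big)\ge1-1.2\times10^{-3}.
\end{equation}

\subsubsection{Lower bound: expansion of the mean}

Fix a block and drop its index. Let $\mu(a,b)$ be the mean of $w$ under the law proportional to $e^H\gamma$. Put $e_0=\gamma(wh(w))>0$, and let $\bar a$ and $\bar b$ denote averages over the cells. The Taylor polynomial of $\mu$ of degree two at the origin is
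\[
\mu^{(2)}=\gamma(wH)+\tfrac12\gamma(wH^2)-\gamma(wH)\gamma(H)
=e_0\gamma(\chi)\,\bar b+e_0\Big(\frac{\gamma(\chi^2)}M\sum_oa_ob_o-\gamma(\chi)^2\,\bar a\bar b\Big).
\]
Its Hessian has $2(M-1)$ eigenvalues of modulus $e_0\gamma(\chi^2)/M\ge c/M$.

A partial derivative of $\mu$ equals $\Cov(w,\phi)$, where $\phi$ is $\chi_o$ or $\chi_oh(w)$. Along the laws proportional to $e^{\theta H}\gamma$, $0\le\theta\le1$, the second derivative of this covariance in $\theta$ is the joint cumulant of $(w,\phi,H,H)$. On $\mathcal K$ this cumulant is at most $Ct^2/M$ in modulus. Indeed, these laws are bounded by $e^2\gamma$, we have $|H|\le2t$, and $\phi$ is supported in one cell. By Taylor's theorem, every partial derivative of $\mu-\mu^{(2)}$ is at most $Ct^2/M$ in modulus on $\mathcal K$.

Write $\pi(f)=F+R$, with $F=n^{-1/2}\sum_i\mu_i^{(2)}$. Conditioned on $\mathcal K$, the coefficients have Poincar\'e constant at most $\delta^2$, so $\Var(R\mid\mathcal K)\le C\delta^2t^4/M$. With $\bar R=\EE[R\mid\mathcal K]$, Chebyshev's inequality and \eqref{eq.success2} show that $W=\widehat f-F-\bar R$ satisfies
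\begin{equation}\label{eq.Wsmall}
\PP\big(|W|>\sqrt2\,\eps+C\delta t^2/\sqrt M\big)\le1.3\times10^{-3}.
\end{equation}

\subsubsection{Lower bound: conclusion}

Given the seed and the answers, $g$ is Gaussian, and its covariance is an orthogonal projection $\Pi$ of corank at most $N'$. The Hessian $B$ of $F$ with respect to $g$ has $2n(M-1)$ singular values of size at least $c\delta^2/(M\sqrt n)$. The matrix $B-\Pi B\Pi$ has rank at most $2N'\le nM/2$. Hence at least $nM/2$ singular values of $\Pi B\Pi$ are that large.

Conditionally, $W$ is a Gaussian polynomial of degree at most two, with second moment at least $\frac12\|\Pi B\Pi\|_{\mathrm{HS}}^2\ge c\delta^4/M$. By the Paley--Zygmund inequality,
\[
\PP\big(|W|\ge c\,\delta^2/\sqrt M\big)\ge1/324 .
\]
Now $\delta t^2\le C_2c_4\delta^2$ and $\eps\le\sqrt{c_5}\,\delta^2/\sqrt M$. For small $c_4$ and $c_5$ this contradicts \eqref{eq.Wsmall}. Therefore $N>nM/8\ge c\Lambda^{-15}\beta^4d/\eps^2$. \qed

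\section{Proof of technical results}\label{sec.technical}

\subsection{Proof of Lemma \ref{lem.block}}

Let $A=\sum_oA_{o,y_o}$ and $\nu_0=e^A\gamma$. As $h$ is odd, $\nu_0$ is a probability measure. Under it, $u$ and $w$ are independent standard Gaussians. Given $u\in o$ and $w$, the $v_j$ are independent, with densities $1+\frac12\chi(u)y_{o,j}h(v_j)$ with respect to $\gamma$.

Condition $\nu_0$ on a cell $o$, and write $R=R_{o,y_o}$. By symmetry under sign changes of the coordinates, the law of $R$ depends on neither $o$ nor $y_o$. Moreover, $R$ is independent of $w$. When $\chi(u)=1$, each $y_{o,j}h(v_j)$ has mean $\vartheta$ and variance at most one. By Chebyshev's inequality their average exceeds $\vartheta/2$ with probability at least $1-4/(\vartheta^2r)\ge1/2$. With \eqref{eq.chi} this gives $\PP(R=1)\ge1/4$.

The mass of each group under $e^H\gamma$ is $\mathcal Z/m$, where
\[
\mathcal Z=1-T^{-1}+T^{-1}\,\EE\big[T^Re^{Rh(w)}\big]\in[\tfrac34,1+e].
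\]
This proves the first claim. Only the traps contribute to the mean of $w$, which equals $\frac am\sum_G\sigma_G$ with
\[
a=\frac{\EE[T^R\,w\sinh(Rh(w))]}{T\mathcal Z}\ge\frac{\EE[w\sinh h(w)]}{4(1+e)}>0 .
\]
The conditional density of $w$ given $(u,v)$ is at most $e^2$ times the Gaussian density, so $\nu(w^2)\le e^2$. This proves the second claim.

The third claim follows from \eqref{eq.chi} by differentiation. We use that $\log T\le p\le r$, and that at most one cell contributes to $H$ near any point.

For the fourth claim, note that under $\nu_0$ the law of $(v,w)$ given $u$ is a product with Poincar\'e constant at most $3$. Also
\[
\nabla_u\EE[g\mid u]=\EE[\nabla_ug\mid u]+\Cov(g,\nabla_uA\mid u),\qquad|\nabla_uA|\le r|\nabla\chi|\le Cr^{5/2}.
\]
The variance decomposition and the Gaussian Poincar\'e inequality in $u$ give
\[
\Var_{\nu_0}(g)\le\EE\,\Var(g\mid u)+2\,\EE|\nabla_ug|^2+Cr^5\,\EE\,\Var(g\mid u)\le Cr^5\,\nu_0(|\nabla g|^2).
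\]
The trap term in \eqref{eq.H} takes values in $[-1,1+\log T]$. By the Holley--Stroock bound, $\nu$ has Poincar\'e constant at most $CTr^5$.

Finally, apply the Gaussian log-Sobolev inequality to $g\,(d\nu/d\gamma)^{1/2}$ and use the third claim. This yields
\[
\mathrm{Ent}_\nu(g^2)\le4\nu(|\nabla g|^2)+Cr^5\nu(g^2).
\]
Rothaus' lemma \cite{BGL} states that $\mathrm{Ent}_\nu(g^2)\le\mathrm{Ent}_\nu((g-\nu(g))^2)+2\Var_\nu(g)$. Combining these with the Poincar\'e inequality gives the log-Sobolev constant $CTr^{10}$. \qed

\subsection{Proof of Lemma \ref{lem.gap}}

Fix a smooth function $\varphi:\RR\to[0,1]$ equal to one on $(-\infty,-1]$ and to zero on $[0,\infty)$. With $v=\lambda\nabla U(x)$, define
\[
\omega(x,z)=\varphi\Big(\frac{v\cdot z-1}{\sqrt{1+|v|^2}}\Big)\;\varphi\Big(\frac{|z|^2}d-21\Big).
\]
We have $\omega=1$ when $v\cdot z\le-|v|$ and $|z|^2\le20d$. This event has Gaussian probability at least $\Phi(-1)-1/20\ge1/10$. Where $\omega>0$, Assumptions \ref{ass.smooth} give $U(x+\lambda z)-U(x)\le1+21/2$, so $\alpha\ge e^{-12}$. This proves the first claim.

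The map $x\mapsto v$ is $\lambda$-Lipschitz, and $\lambda|z|\le\sqrt{21}$ on the support of $\omega$. Since $\varphi'$ is supported in $[-1,0]$, differentiation gives $|\nabla_x\omega|+|\nabla_z\omega|\le C$.

By density, it suffices to treat bounded $g$. With $\omega=\omega(x,Z)$, define
\[
\tilde g(x)=\frac{\EE[g(x+\lambda Z)\,\omega^2]}{\EE[\omega^2]},\qquad
V(x)=\EE\big[(g(x+\lambda Z)-g(x))^2\,\omega^2\big].
\]
Then $(g-\tilde g)^2\le10V$. Since $\omega^2\le e^{12}\alpha$, we also have $\pi(V)\le C\DD_P(g)$.

Write $\tilde g$ as a ratio of integrals over $y=x+\lambda z$, and differentiate at fixed $y$. This shows that $\tilde g$ is $C^1$ and that, for a unit vector $\mathbf e$,
\[
\mathbf e\cdot\nabla\tilde g(x)=\frac{\EE[(g(x+\lambda Z)-\tilde g(x))\,\omega\,\Xi]}{\EE[\omega^2]},\qquad
\Xi=\frac{\mathbf e\cdot Z}\lambda\,\omega+2\,\mathbf e\cdot\nabla_x\omega-\frac2\lambda\,\mathbf e\cdot\nabla_z\omega .
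\]
We have $\EE\,\Xi^2\le Cd$, and $\tilde g(x)$ minimises the $\omega^2$-weighted squared deviation of $g(x+\lambda Z)$. The Cauchy--Schwarz inequality therefore gives $|\nabla\tilde g|^2\le CdV$. By Assumptions \ref{ass.poincare},
\[
\Var_\pi(g)\le2\kappa\,\pi(|\nabla\tilde g|^2)+2\,\pi((g-\tilde g)^2)\le C\kappa d\,\DD_P(g).\tag*{\qed}
\]

\subsection{Proof of Lemma \ref{lem.increment}}

Given $X=x$, the variable $D$ is a $\beta$-Lipschitz function of $Z$. Let $\bar D(x)$ be its mean. Gaussian concentration gives
\[
\EE[e^{|D|/\beta}\mid x]\le2e^{1/2}e^{|\bar D(x)|/\beta}.
\]
By Chebyshev's inequality, $|D-\bar D(x)|\le5\beta$ with probability at least $24/25$. Together with the first claim of Lemma \ref{lem.gap}, this gives $\EE[\alpha\,e^{|D|/\beta}\mid x]\ge c\,e^{|\bar D(x)|/\beta}$. It thus suffices to bound $\EE[\alpha\,e^{|D|/\beta}]$.

Let $x_t=x+t\lambda z$ for $0\le t\le1$. Assumptions \ref{ass.smooth} imply $U(x_t)\le\max\{U(x),U(x+\lambda z)\}+|z|^2/(8d)$. Hence
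\[
\pi(x)\alpha(x,z)\le\pi(x_t)\,e^{|z|^2/(8d)} .
\]
By Jensen's inequality, $e^{|D|/\beta}\le\int_0^1\exp(|\lambda\nabla s(x_t)\cdot z|/\beta)\,dt$, and $|\lambda\nabla s|\le\beta$ by Assumptions \ref{ass.error}. For fixed $t$ and $z$, change variables from $x$ to $x_t$. We obtain
\[
\EE[\alpha\,e^{|D|/\beta}]\le\sup_{|\mathbf e|\le1}\EE\exp\Big(\frac{|Z|^2}{8d}+|\mathbf e\cdot Z|\Big)\le C .\tag*{\qed}
\]

\end{document}
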